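\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\T}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On the critical decay rate for the blowup of smooth solutions\\
of the 2-D hyperbolic geometric flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for the hyperbolic geometric flow on the plane,
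also known as the Boyer--Finley or dispersionless Toda equation,
\[
\left\{\enspace
\begin{aligned}
&\p_t^2\rho=\Delta\log\rho,\\
&\rho(0,x)=1+\rho_0(x)>0,\quad \p_t\rho(0,x)=\rho_1(x),
\end{aligned}\right.
\]
where $x\in\R^2$, $\rho_0=O(|x|^{-\la})$ and $\rho_1=O(|x|^{-\la-1})$, with
corresponding bounds for the derivatives. If $\la>1/2$, we prove that every
solution other than $\rho\equiv1$ blows up in finite time. No smallness,
symmetry, or sign condition is imposed, and all nontrivial data in
$C_0^\infty$ are covered. If $0<\la\le1/2$, nontrivial global smooth solutions
exist. The critical decay rate is thus $\la=1/2$.
\end{abstract}

\section{Introduction}

The subject of this paper is the two-dimensional quasilinear wave equation
\begin{equation}\label{eq}
\left\{\enspace
\begin{aligned}
&\p_t^2\rho=\Delta\log\rho,\\
&\rho(0,x)=1+\rho_0(x),\quad \p_t\rho(0,x)=\rho_1(x).
\end{aligned}\right.
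\end{equation}
Here $x\in\R^2$, the functions $\rho_0,\rho_1$ are smooth, $1+\rho_0>0$, and
for some $\la>0$,
\begin{equation}\label{decay}
|\na^k\rho_0(x)|\le C_k(1+|x|)^{-\la-k},\qquad
|\na^k\rho_1(x)|\le C_k(1+|x|)^{-\la-1-k},\qquad k\ge0.
\end{equation}
The constants $C_k$ may be large. By local existence and finite propagation
speed (see \cite{Hor}), \eqref{eq} has a unique positive smooth solution on a
maximal time interval $[0,T_*)$.

For the metric $g=\rho\,|dx|^2$, Eq.~\eqref{eq} reads
$\p_t^2g=-2\operatorname{Ric}g$. This is the hyperbolic geometric flow of Kong
and Liu \cite{KL}. The same equation arises in self-dual gravity \cite{BF}, in
Einstein--Weyl geometry \cite{Ward}, and as the continuum limit of the 2-D Toda
lattice \cite{MS}.

For solutions depending on one space variable, criteria for global existence
and for blowup were given in \cite{KLX}.

For small data in two variables, a lower bound of $T_*$ was obtained in
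\cite{KLW}. Small compactly supported data for equations of this type are known
to blow up if they are radial \cite{LWY}, or if they satisfy a nondegeneracy
condition \cite{Al,DWY}. Manakov and Santini \cite{MS} solved \eqref{eq}
formally by an inverse spectral transform. They were led to expect that
localized waves break, and they described the breaking of small ones.

For large data, the classical multidimensional blowup theorems for equations
in conservation form, such as those of John \cite{John} and Sideris \cite{Sid},
require certain integrals of the data to have a favorable sign. The recent
theorem of Klainerman, Wang, Yang, and Yu \cite{KWYY} on 3-D irrotational flows
has no sign condition, but it needs smallness. This leaves the following
question for \eqref{eq}: does \emph{every} nontrivial localized solution break
down, whatever its size, and how much localization is needed? We answer both
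parts.

It is convenient to set
\[
\vp=\tfrac12\log\rho,\qquad c=e^{-\vp},\qquad b=\p_t\vp.
\]
Then $c$ is the propagation speed, $K=-c^2\Delta\vp$ is the Gauss curvature of
$g$, and \eqref{eq} becomes
\begin{equation}\label{phi}
\p_t^2\vp-c^2\Delta\vp=-2(\p_t\vp)^2.
\end{equation}

Our first result shows that slow decay is compatible with global regularity.

\begin{theorem}[Global existence for $0<\la\le1/2$]\label{thm1}
For every small $\ve>0$, there are radial data $(\rho_0,\rho_1)\not\equiv0$
which satisfy \eqref{decay} with $\la=1/2$ and $C_k=O(\ve)$, and for which
$T_*=\infty$.
\end{theorem}

\begin{remark}
These solutions are outgoing rarefaction waves. Global solutions with slowly
decaying tails have been constructed for the 3-D Euler equations in
\cite{Yu,ASY}.
\end{remark}

The main result says that there are no such solutions at any faster rate.

\begin{theorem}[Blowup for $\la>1/2$]\label{thm2}
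Let \eqref{decay} hold with $\la>1/2$. If $(\rho_0,\rho_1)\not\equiv0$, then
$T_*<\infty$.
\end{theorem}

\begin{remark}
If $U$ solves
\begin{equation}\label{pot}
\p_t^2U=e^{-\p_tU}\Delta U,
\end{equation}
then $\rho=e^{\p_tU}$ solves \eqref{eq} with $\rho_1=\Delta U(0,\cdot)$. Hence
every solution of \eqref{pot} with nonzero Cauchy data in $C_0^\infty(\R^2)$
blows up in finite time. These data have $\int\rho_1\,dx=0$, whereas
Theorem~\ref{thm2} allows this integral to have either sign or to diverge.
\end{remark}

\begin{remark}
The proof is by contradiction and does not describe the singularity. It uses
the logarithm in \eqref{eq} in an essential way, so it does not decide the
corresponding question for the compressible Euler equations.
\end{remark}

We outline the arguments. Theorem~\ref{thm1} comes from the hodograph
transformation of \cite{Ward}, applied to a suitable linear wave. For
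Theorem~\ref{thm2}, we suppose that the solution is global. No pointwise bounds
for it are available inside the light cone, so we work with exact identities
along its rays. These show that a wave front issued from a point never crosses
itself. A weighted energy estimate outside the light cone and an ordinary
differential inequality then show that, for the fronts which we need, the
enclosed area at time $t$ is $\pi t^2+o(t^{3/2})$. It is here that $\la>1/2$
is needed. Next we follow fronts backward from distant events to $t=0$. The
area estimate forces them to converge to minimizing curves of geodesic
curvature $b(0,\cdot)$, and we obtain such a curve through every point in every
direction. An integral argument going back to Hopf \cite{Hopf} finally shows
that the data are trivial. For versions of Hopf's argument with a magnetic
field and on the plane, see \cite{Bia} and \cite{GG,GMT}, respectively.

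\medskip
The notation below is used in all sections.
\begin{itemize}
\item $B_r=\{x\colon|x|\le r\}$, $|E|$ is the Lebesgue measure of $E$, and
$\p=(\p_t,\na)$.
\item For an angle $\al$, we write $n=(\cos\al,\sin\al)$ and
$\tau=n^\perp=(-\sin\al,\cos\al)$. Furthermore, $\vp_n=n\cdot\na\vp$,
$\vp_{\tau\tau}=\na^2\vp(\tau,\tau)$, and so on.
\item A curve $x(t)$ is \emph{causal} if $|\dot x|\le c(t,x)$. A \emph{ray} is
a solution of
\begin{equation}\label{ray}
\dot x=cn,\qquad \dot\al=c\,\vp_\tau.
\end{equation}
The rays are the null geodesics of $-dt^2+g$, parametrized by $t$.
\item Lengths, normals, and curvatures are Euclidean unless $g$ is mentioned.
\end{itemize}

\section{Global existence in case \boldmath$0<\la\le1/2$}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $(\eta,Y)\in\R\times\R^2$ and $\xi=|Y|$. The function
\[
h(\eta,\xi)=-\int_{-\pi}^{\pi}(\xi\cos\omega-\eta)_+^{-1/2}\,d\omega
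\]
is a superposition of plane waves, so it solves $\p_\eta^2h=\Delta_Yh$ in the
sense of distributions. For $\eta>0$, it vanishes if $\xi<\eta$ and equals
$-\xi^{-1/2}k(\eta/\xi)$ if $\xi>\eta$, where
\[
k(\sigma)=\sqrt2\int_{-\pi/2}^{\pi/2}
\Bigl(1-\frac{1-\sigma}2\sin^2\omega\Bigr)^{-1/2}d\omega
\]
is smooth, positive, and decreasing on $[0,1]$. Fix
$0\le\chi\in C_0^\infty((1,2))$ with $\chi\not\equiv0$, and put
\[
f(\eta,\xi)=\ve\int h(\eta+\sigma,\xi)\chi(\sigma)\,d\sigma,\qquad \eta\ge0.
\]
This is a smooth radial linear wave which vanishes for $\xi\le\eta+1$. It
satisfies $f=O(\ve\xi^{-1/2})$ and
\begin{equation}\label{fb}
0\le f_\eta=\ve k(1)\xi^{-1/2}\chi(\xi-\eta)+O(\ve\xi^{-3/2}),\qquad
f_\xi+f_\eta=O(\ve\xi^{-3/2}).
\end{equation}
Define
\[
t=\eta-\int_0^\xi\xi'f_\eta(\eta,\xi')\,d\xi',\qquad r=\xi e^{-f},\qquad
s=\log r.
\]
The wave equation for $f$ gives $t_\eta=1-\xi f_\xi=\xi s_\xi$ and
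$t_\xi=-\xi f_\eta=\xi s_\eta$. Therefore,
\begin{equation}\label{hod}
dt\pm\xi\,ds=(t_\eta\pm t_\xi)(d\eta\pm d\xi).
\end{equation}
By \eqref{fb}, $t_\eta-t_\xi\ge t_\eta+t_\xi\ge1/2$ for small $\ve$, and
$t\le0$ on $\eta=0$. Each level set $t=\text{const}\ge0$ is thus a graph over
$\xi\ge0$. Along it, $ds/d\xi=(t_\eta^2-t_\xi^2)/(\xi t_\eta)>0$, and $r$ runs
from $0$ to $\infty$. So $\eta$ and $\xi$ are smooth functions of
$(t,r)\in[0,\infty)^2$, and we may set
\[
\rho(t,x)=e^{2f}=\xi^2/r^2,\qquad r=|x|.
\]
This function equals $1$ for $r\le t+1$. In the coordinates $(t,s)$,
\eqref{hod} says that $\eta_s=\xi\xi_t$ and $\xi_s=\xi\eta_t$. It follows that
$\p_t^2(\xi^2)=\p_s^2\log\xi^2$, which is Eq.~\eqref{eq}.

It remains to check \eqref{decay}. By \eqref{fb},
$0\le\eta-t\le C\ve\xi^{1/2}$. For large $r$, the initial surface therefore
lies in the region $\eta\le\xi/2$, where the derivatives of $f$ of order $j$
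are $O(\ve\xi^{-1/2-j})$. There the derivatives of $(t-\eta,r-\xi)$ of order
$j$ are $O(\ve\xi^{1/2-j})$. The chain rule now yields \eqref{decay} with
$\la=1/2$. The data are nontrivial since $f<0$ for $\xi>\eta+2$.
\end{proof}

\section{Wave fronts of global solutions in case \boldmath$\la>1/2$}

In this section and the next, we assume that \eqref{decay} holds with $\la>1/2$
and that $T_*=\infty$. Decreasing $\la$, we may take $\la<1$. We set
\[
\beta=\frac1{1+2\la}<\frac12.
\]
Constants $C$ may depend on the solution.

\begin{lemma}[Exterior estimates]\label{ext}\hfill
\begin{enumerate}
\item[\textup{(i)}] Let $\kappa<1$. If $|x|$ is large and $t\le\kappa|x|$, then
$|\p^j\vp(t,x)|\le C_{j,\kappa}|x|^{-\la-j}$ for all $j\ge0$.
\item[\textup{(ii)}] There is a $c_0>0$ such that, for large $D$, every causal
curve with $|x(0)|\le D$ satisfies $|x(t)|\le t+2D$ for $t\le c_0D^{1+2\la}$.
\item[\textup{(iii)}] If $r$ is large and $t\le r/2$, then
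\[
\int_{B_r}|\rho(t,x)-1|\,dx\le Cr^{2-\la},\qquad
\bigl|\{x\in B_r\colon\rho(t,x)<1/2\}\bigr|\le Cr^{2-2\la}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Eq.~\eqref{phi} is invariant under dilations of $(t,x)$. Fix
$\kappa<\kappa'<1$ and rescale by $|x|$. On the disc with center $x/|x|$ and
radius $\kappa'$, the new data are $O(|x|^{-\la})$ in every $C^j$ norm. Extend
them to compactly supported data of the same size. The resulting solution
exists for unit time and obeys the same bounds. It agrees with the rescaled
$\vp$ in the domain of dependence of the disc, which proves (i).

(ii) Rescale by $D$ and put $\ve=D^{-\la}$. Fix $\sigma\in(1/2,\la)$, write
$r=|x|$ and $q=r-t$, and define
\[
\Sigma_t=\bigl\{r\ge t+1+\Lambda\ve(\sqrt{1+t}-1)\bigr\},\qquad
E(t)=\sum_{|I|\le3}\int_{\Sigma_t}q^{2\sigma}
\bigl(|\p_tZ^I\vp|^2+c^2|\na Z^I\vp|^2\bigr)dx.
\]
Here $Z\in\{\p_1,\p_2,x_1\p_2-x_2\p_1\}$, and $\Lambda$ is chosen below. By (i)
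and $\sigma<\la$, $E(t)$ is finite and continuous, and $E(0)\le C_0\ve^2$. We
make the bootstrap assumption that $E\le4C_0\ve^2$ and $|\vp|\le1$ on
$\Sigma_t$.

Since $\sigma>1/2$, any function $F$ vanishing at infinity satisfies, in
$\Sigma_t$,
\[
\|F(r\,\cdot)\|_{L^2(\Sp)}\le\int_r^\infty\|\p_rF(r'\cdot)\|_{L^2(\Sp)}\,dr'
\le Cr^{-1/2}\|q^\sigma\na F\|_{L^2(\Sigma_t)}.
\]
With the Sobolev inequality on $\Sp$, this gives
\begin{equation}\label{sob}
\sum_{|I|\le3}\|Z^I\vp(t,r\,\cdot)\|_{L^2(\Sp)}+\sum_{|I|\le2}|Z^I\vp|
+\sum_{|I|\le1}|\p Z^I\vp|\le C(1+t)^{-1/2}E^{1/2},
\end{equation}
where $C$ is independent of $\Lambda$. For $\Lambda$ large, the boundary of
$\Sigma_t$ thus moves faster than $c$, and it contributes a nonpositive term
to $E'$. The derivative of the weight contributes at most
$C\|c-1\|_{L^\infty}E$, because $q\ge1$ and $(\p_t+\p_r)q=0$.

Furthermore, $(\p_t^2-c^2\Delta)Z^I\vp$ is a linear combination of
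$Z^I\bigl((\p_t\vp)^2\bigr)$ and of terms $Z^{I_1}(c^2)\Delta Z^{I_2}\vp$ with
$|I_1|\ge1$ and $|I_1|+|I_2|\le3$. In the product $Z^I\vp\,\Delta\vp$ with
$|I|=3$, we estimate the first factor in $L^2(\Sp)$ and the second in
$L^\infty(\Sp)$. In every other product, \eqref{sob} bounds all factors but one
pointwise. We arrive at $E'\le C(1+t)^{-1/2}E^{3/2}$. This closes the bootstrap
for $t\le c_0\ve^{-2}$ if $c_0$ is small. A causal curve cannot enter
$\Sigma_t$ during this time, and $\Lambda\ve\sqrt t\le1$. Scaling back gives
(ii).

(iii) Put $v(t,x)=-x\int_0^1s\rho_1(sx)\,ds-\int_0^t\na\log\rho\,dt'$. Then
$\p_t\rho+\dv v=0$, and hence
\[
\p_t\bigl(\tfrac12|v|^2+\rho\log\rho-\rho+1\bigr)+\dv(v\log\rho)=0.
\]
We have $|v|+|\log\rho|\le C(1+|x|)^{-\la}$ at $t=0$ and, by (i), also on
$|x|=r$ for $t\le r/2$. Consequently,
$\int_{B_r}(\rho\log\rho-\rho+1)\,dx\le Cr^{2-2\la}$. The integrand is at least
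$C^{-1}\min\{|\rho-1|,|\rho-1|^2\}$, and (iii) follows.
\end{proof}

By (i), $\vp$ and its derivatives are bounded on bounded time intervals. So all
rays exist for $0\le t<\infty$, and $-dt^2+g$ is globally hyperbolic. Along a
ray we define
\[
u=c\,\vp_n,\qquad \mu(t)=\exp\int_0^tb\,dt',\qquad
\Phi(t)=\int_0^t\mu^{-3}\,dt'.
\]
A solution $(\delta x,\delta\al)$ of the linearization of \eqref{ray} will be
written as
\[
\delta x=c\,(\psi n+J\tau),\qquad P=\delta\al+(u-b)J.
\]
The equation for $P$ in the next lemma is a linearized form of the Lax pair of
\eqref{eq}, for which see \cite{Ward,MS}.

\begin{lemma}[Variations of rays]\label{jac}
One has $\psi(t)=\mu(t)\psi(0)$. If $\psi=0$, then
\begin{equation}\label{JP}
\dot J=\delta\al+(u+b)J=P+2bJ,\qquad \dot P=-bP,
\end{equation}
and therefore
\begin{equation}\label{JPsol}
P(t)=P(0)/\mu(t),\qquad J(t)=\mu(t)^2\bigl(J(0)+P(0)\Phi(t)\bigr).
\end{equation}
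Under the flow of \eqref{ray} from time $0$ to time $t$, the measure
$\rho(t,x)\,dx\,d\al$ pulls back to $\mu(t)^2\rho(0,x)\,dx\,d\al$.
\end{lemma}

\begin{proof}
From $\delta\dot x=(\na c\cdot\delta x)n+c\,\delta\al\,\tau$ and
$\dot\al=-\tau\cdot\na c$, we get
\[
\frac d{dt}(c\psi)=-uc\psi,\qquad
\frac d{dt}(cJ)=c\,\delta\al-\dot\al\,c\psi.
\]
As $\dot c=-c(b+u)$, this gives $\dot\psi=b\psi$ and the equation for $J$. For
$\psi=0$, we further compute
\begin{align*}
\delta\dot\al&=c^2(\vp_{\tau\tau}-\vp_\tau^2)J-u\,\delta\al,\\
\dot u&=-u(b+u)+cb_n+c^2\vp_{nn}+c^2\vp_\tau^2,\\
\dot b&=c^2(\vp_{nn}+\vp_{\tau\tau})-2b^2+cb_n,
\end{align*}
where the last line is Eq.~\eqref{phi}. All second derivatives cancel in
$\dot P$, which leaves
\[
\dot P=-u\,\delta\al+(u-b)\bigl(\delta\al+(u+b)J\bigr)+(2b^2-ub-u^2)J=-bP.
\]
Integration gives \eqref{JPsol}. In the variables $(\psi,J,P)$, the measure
$\rho\,dx\,d\al$ has density one, and the linearized flow has determinant
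$\mu\cdot\mu^2\cdot\mu^{-1}=\mu^2$.
\end{proof}

Given an event $(t_0,y)$, let $\g(t,p)$ be the position at time $t$ of the ray
that leaves $y$ at time $t_0$ with angle $p\in\Sp$. The variation $\p_p$ has
$\psi=0$, $J(t_0)=0$, and $P(t_0)=1$. By \eqref{JPsol},
\begin{equation}\label{imm}
\p_t\g=cn,\qquad \p_p\g=cJ\tau,\qquad J>0\quad\text{for }t>t_0.
\end{equation}
Thus the \emph{front} $\g(t,\cdot)$ is an immersed curve, and no ray has
conjugate points. Let $\T(x)\in[t_0,\infty]$ be the earliest time at which a
causal curve from $(t_0,y)$ reaches $x$, and put $F_t=\{\T\le t\}$.

\begin{lemma}[Fronts do not cross themselves]\label{emb}
The map $\g$ is injective on $(t_0,\infty)\times\Sp$, and $\T(\g(t,p))=t$. In
particular, $\g(t,\cdot)$ is a Jordan curve which bounds $F_t$.
\end{lemma}

\begin{proof}
Let $t_c(p)=\sup\{t\colon\T(\g(t,p))=t\}$ be the cut time. We use the following
standard facts on globally hyperbolic spacetimes, see \cite[Chapter~9]{BEE}.
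\begin{itemize}
\item $\T$ is continuous, and $\T(\g(t,p))=t$ for $t\le t_c(p)$. Every $x$ with
$\T(x)<\infty$ is reached by a ray at time $\T(x)$.
\item If two distinct rays meet at a time $t>t_0$, then both have cut time at
most $t$.
\item In the absence of conjugate points, a ray with $t_c(p)<\infty$ is met by
a second ray at time $t_c(p)$.
\end{itemize}
It is enough to show that $t_c\equiv\infty$. Suppose instead that two rays
$p_1\ne p_2$ meet at their common cut time $t_1$. Their traces bound a Jordan
domain $G$. Let $I$ be the open arc of directions at $y$ which point into $G$.
By the first two facts, a ray with $p\in I$ stays in $G$ before its cut time,
and a ray with $p\notin I$ stays out of $G$ up to its cut time.

\paragraph{Part A} \textit{The function $\T$ is bounded on $G$.}
We adapt the Fiala--Hartman argument for parallel curves \cite{Har}. For
$t>t_1$, put
\[
H_t=G\cap\{\T>t\},\qquad I_t=\{p\in I\colon t_c(p)>t\},
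\]
\[
A(t)=\int_{H_t}\rho\,dx,\qquad Q(t)=\int_{H_t}\p_t\rho\,dx,\qquad
L(t)=\int_{I_t}J\,dp.
\]
Assume that $H_t$ is never empty. The map $\g$ is injective on
$\{t_0<t<t_c(p)\}$, the cut points form a null set, and $\rho\,dx=J\,dp\,dt$ by
\eqref{imm}. Hence $A$ and $Q$ are locally Lipschitz, and almost everywhere
\begin{equation}\label{AQ}
A'=Q-L,\qquad Q'=2\int_{H_t}\Delta\vp\,dx-2\int_{I_t}bJ\,dp.
\end{equation}
Since $I_t$ decreases, $L$ is the sum of a locally Lipschitz function and a
nonincreasing one.

For almost every $t$, all self-intersections of the front are transversal, and
so they are finite in number. To see this, consider the equation
$\g(t,p)-\g(t,p')=0$ with $p\ne p'$. At a solution the two rays have different
directions, by uniqueness for \eqref{ray}. At a tangency the directions are
therefore opposite, and the $t$-derivative of the left-hand side is $2cn$. The
solutions thus form a one-dimensional manifold, on which the tangencies are
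critical points of $t$. Sard's theorem gives the assertion.

Fix such a time. Up to finitely many points, $\p H_t$ is $\g(t,I_t)$, and $n$
is its inner normal. Near a multiple point on $\p H_t$, the set $H_t$ lies
ahead of every branch, so it is a single convex sector. Denote the exterior
angles of these corners by $\vartheta_i\in(0,\pi)$. Each component of $H_t$ is
a bounded face of a connected curve, hence simply connected. The theorem of
turning tangents gives
\begin{equation}\label{turn}
\int_{I_t}\p_p\al\,dp\le\sum_i\vartheta_i-2\pi.
\end{equation}
As $t$ increases, the crossing at the $i$th corner moves into each adjacent arc
with $g$-speed $\tan(\vartheta_i/2)$, and the parameters which it passes leave
$I_t$. By \eqref{JP}, we thus have almost everywhere
\[
L'\le\int_{I_t}\bigl(\p_p\al+(u+b)J\bigr)dp-2\sum_i\tan(\vartheta_i/2).
\]
On the other hand, \eqref{AQ} and the divergence theorem give
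$Q'=-2\int_{I_t}(u+b)J\,dp$. Together with \eqref{turn} and
$2\tan(\vartheta/2)\ge\vartheta$, we obtain $(2L+Q)'\le-4\pi$. The singular
part of the derivative of $L$ is nonpositive, so
\[
A'\le2L+Q\le C-4\pi t.
\]
This contradicts $A\ge0$.

\paragraph{Part B} \textit{Conclusion.}
By Part A, $t_c$ is bounded on $\bar I$. Call a nondegenerate closed subarc of
$\bar I$ a \emph{chord} if the rays at its endpoints meet at their common cut
time. The fronts are embedded for $t$ near $t_0$ and immersed afterwards, so
the lengths of all chords have a positive lower bound.

Now take a chord with midpoint $p$. At time $t_c(p)$, the ray $p$ meets another
ray $p'$. If $p'$ is not in the chord, then the meeting point lies on the
boundary of the Jordan domain enclosed by the two rays of the chord, and we can
replace $p'$ by one of these. In either case we have found a chord of at most
half the length. Since $\bar I$ itself is a chord, this is a contradiction.
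\end{proof}

\begin{lemma}[Area enclosed by a front]\label{area}
Let $D$ be large, $|y|=D$, $t_0=D/10$, and $s=t-t_0\ge D/10$. Then
\begin{equation}\label{low}
|F_t|\ge\pi s^2-CD^{1/2-\la}s^{3/2},
\end{equation}
with $C$ independent of $y$. Moreover, $\bigcup_tF_t=\R^2$.
\end{lemma}

\begin{proof}
This time let $A=\int_{F_t}\rho\,dx$, $Q=\int_{F_t}\p_t\rho\,dx$, and
$L=\int_{\Sp}J\,dp$. The computation of Part A, now with outer normal $n$ and
without corners, gives
\[
A'=Q+L,\qquad Q'=2\int_{\Sp}(u+b)J\,dp,\qquad
L'=2\pi+\int_{\Sp}(u+b)J\,dp.
\]
Hence $2L-Q=4\pi s$ and $A'=3L-4\pi s$. Let $\ell$ be the length of the front.
Since $L=\oint c^{-1}d\ell$ and $\frac d{dt}|F_t|=\oint c\,d\ell$, the function
$Y=\frac14(A+3|F_t|)$ satisfies
\begin{equation}\label{Y}
Y'=\frac34\oint(c+c^{-1})\,d\ell-\pi s\ge\frac32\,\ell-\pi s
\ge3\sqrt{\pi|F_t|}-\pi s.
\end{equation}
The last step is the isoperimetric inequality.

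By Lemma~\ref{ext}(i), $F_t\subseteq B_{D+2t}\subseteq B_{14s}$.
Lemma~\ref{ext}(iii) then yields $|F_t|=Y+O(s^{2-\la})$. Put $w=\pi s^2-Y$ and
$\sigma=(1-|F_t|/(\pi s^2))_+$, so that $\pi s^2\sigma\le w_++Cs^{2-\la}$. From
\eqref{Y},
\[
w'\le3\pi s\bigl(1-\sqrt{1-\sigma}\bigr)\le\frac{3\pi s}2(\sigma+\sigma^2)
\le\frac3{2s}\,w_++Cs^{1-\la}+Cs^{-3}w_+^2.
\]
For $W=s^{-3/2}w_+$, this reads
\[
W'\le Cs^{-1/2-\la}+Cs^{-3/2}W^2.
\]
Up to $s=D/10$, the front moves in a region where $c=1+O(D^{-\la})$. Thus
$W\le CD^{1/2-\la}$ at $s=D/10$. Because $\la>1/2$, a continuity argument gives
$W\le CD^{1/2-\la}$ for all later times. This proves \eqref{low}.

Now fix $D$ and let $t\to\infty$. Lemma~\ref{ext}(ii), applied with
$(t/c_0)^\beta$ in place of $D$, shows that $F_t\subseteq B_{s+o(s)}$. So
$|F_t|$ and $Y$ are both $\pi s^2+o(s^2)$. By \eqref{Y}, we then have
$\ell\le2\pi s+o(s)$ along a sequence of times. Bonnesen's inequality
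\cite{Oss} states that a Jordan domain $F$ with perimeter $\ell$, inradius
$r_1$, and circumradius $r_2$ satisfies $\ell^2-4\pi|F|\ge\pi^2(r_2-r_1)^2$.
Along our sequence, $F_t$ therefore contains a disc of radius $s-o(s)$. This
disc lies in $B_{s+o(s)}$, so it contains $B_{s/2}$.
\end{proof}

We now reverse the direction of time. For $T>0$ and $x\in\R^2$, let $\Om(T,x)$
be the set of all $y$ such that a causal curve joins $(0,y)$ to $(T,x)$. Let
$y(T,p)$ be the initial position of the ray which passes through $x$ at time
$T$ with angle $p$. By Lemma~\ref{emb}, the map $(T,p)\mapsto y(T,p)$ is
injective for fixed $x$, and
\[
\Om(T,x)=\{x\}\cup y\bigl((0,T]\times\Sp\bigr).
\]
Hence $\Om(T,x)$ is the closed Jordan domain bounded by
$\Gamma(T,x)=y(T,\Sp)$.

\begin{lemma}\label{zone}
For every $x$, one has $\bigcup_T\Om(T,x)=\R^2$. For large $T$, let
$D=(T/c_0)^\beta$ and $G_T=\{x\colon B_D\subseteq\Om(T,x)\}$. Then
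\begin{equation}\label{GT}
|B_{T+2D}\setminus G_T|\le CT^{1+\beta},\qquad
\Om(T,x)\cap B_D=\emptyset\quad\text{for }x\notin B_{T+2D}.
\end{equation}
\end{lemma}

\begin{proof}
For any large $D$, choose $100$ equally spaced points $y_j\in\p B_D$. Let
$F_t^j$ be the sets of Lemma~\ref{area} for the events $(D/10,y_j)$. By
Lemma~\ref{ext}(i), every event $(0,y)$ with $y\in\p B_D$ is joined to one of
these by a causal curve. If $x\in\bigcap_jF_T^j$, then the Jordan domain
$\Om(T,x)$ contains $\p B_D$, and so it contains $B_D$. The first assertion now
follows from Lemma~\ref{area}.

For $D=(T/c_0)^\beta$, Lemma~\ref{ext}(ii) gives the second part of \eqref{GT}
as well as $F_T^j\subseteq B_{T+2D}$. By \eqref{low},
\[
|B_{T+2D}\setminus F_T^j|\le CDT+CD^{1/2-\la}T^{3/2}\le CT^{1+\beta}.
\qedhere
\]
\end{proof}

\section{Blowup for arbitrary data in case \boldmath$\la>1/2$}

From now on, $\rho$, $\vp$, $b$, $c$, and $g$ are evaluated at $t=0$ unless
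another time is shown.

Fix $x$. Every $y\ne x$ equals $y(T,p)$ for exactly one pair $(T,p)$. Let
$n_x(y)$ be the initial direction of the corresponding ray, and let
\[
\zeta_x(y)=1/\Phi(T)>0,
\]
with $\Phi$ computed along this ray. We apply Lemma~\ref{jac}, writing
$\mu=\mu(T)$ and $\Phi=\Phi(T)$. The variation $\p_p$ has $\psi=0$, $J(T)=0$,
and $P(T)=1$, so that $P(0)=\mu$ and $J(0)=-\mu\Phi$. The variation $\p_T$ has
$\psi(T)=-1$, so that $\psi(0)=-1/\mu$. It follows that $(T,p)\mapsto y$ is a
diffeomorphism and that $n_x$ is the inner normal of $\Gamma(T,x)$. Moreover,
\begin{equation}\label{meas}
\zeta_x\,\rho\,dy=dp\,dT,\qquad\text{and}\qquad
\zeta_x\,e^\vp d\ell=\mu\,dp\quad\text{on }\Gamma(T,x).
\end{equation}
Finally, $\dv n_x=\delta\al/(cJ)=e^\vp(b-\zeta_x)-n_x\cdot\na\vp$, that is,
\begin{equation}\label{div}
\dv(e^\vp n_x)=\rho\,(b-\zeta_x).
\end{equation}
Since $\Phi$ is increasing, $\zeta_x$ is bounded on
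$B_R\setminus\Om(1,x)$ by a constant which depends only on $R$.

The next lemma says that $\zeta_x$ can be made small.

\begin{lemma}\label{small}
For every unit vector $\theta$ and every $R\ge1$, there is a point $x$ with
\[
|x|\ge R,\qquad \Bigl|\frac x{|x|}-\theta\Bigr|\le\frac1R,\qquad
B_R\subseteq\Om(2|x|,x),\qquad \int_{B_R}\zeta_x\,\rho\,dy\le\frac1R.
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $R$. Put
\[
S(T,x)=\{p\colon y(T,p)\in B_R\},\qquad a(T,x)=|S(T,x)|\le2\pi.
\]
By \eqref{meas}, $\int_{\Om(1,x)}\zeta_x\rho\,dy=2\pi$. Hence
$\int_{B_{2R}}\zeta_x\rho\,dy\le C$ for all $x$. Take
$0\le\chi\in C_0^\infty$ with support in $B_{2R}$ and $\chi=1$ on $B_R$. For
$T\ge1$, \eqref{meas} and \eqref{div} give
\begin{equation}\label{mu1}
\int_{S(T,x)}\mu\,dp\le C\oint_{\Gamma(T,x)}\chi e^\vp\,d\ell
=-C\int_{\Om(T,x)}\dv(\chi e^\vp n_x)\,dy\le C.
\end{equation}

Let $T$ be large. By Lemma~\ref{zone}, $S(T,x)$ is empty unless
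$x\in B_{T+2D}\setminus G_T$. Let $d\nu=\rho\,dy\,d\al$ on $B_R\times\Sp$. By
the last assertion of Lemma~\ref{jac}, together with \eqref{mu1}, \eqref{GT},
and Lemma~\ref{ext}(iii),
\[
\int\mu(T)^3\,d\nu=\int\Bigl(\int_{S(T,x)}\mu\,dp\Bigr)\rho(T,x)\,dx
\le C\bigl(T^{1+\beta}+T^{2-\la}\bigr)=o(T^{3/2}).
\]
The same change of variables and H\"older's inequality yield
\[
\int a(T,x)\rho(T,x)\,dx=\int\mu(T)^2\,d\nu
\le C\Bigl(\int\mu(T)^3\,d\nu\Bigr)^{2/3}=o(T).
\]
The part of $B_{2T}$ where $\rho(T,\cdot)<1/2$ has measure
$O(T^{2-2\la})=o(T)$. Therefore $\int a(T,x)\,dx=o(T)$.

For large $t$ and $x\in G_t$, \eqref{meas} shows that
$\int_{B_R}\zeta_x\rho\,dy=\int_0^ta(T,x)\,dT$. We conclude that
\[
\int_{G_t}\Bigl(\int_{B_R}\zeta_x\,\rho\,dy\Bigr)dx=o(t^2).
\]
In view of \eqref{GT}, all $x\in B_t$ outside a set of measure $o(t^2)$ belong
to $G_t$ and have inner integral at most $1/R$. For large $t$, one of these
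points satisfies $|x|\ge t/2$ and $|x/|x|-\theta|\le1/R$.
\end{proof}

We call a continuous unit vector field $n$ on $\R^2$ a \emph{calibration} if
\begin{equation}\label{cal}
\dv(e^\vp n)=\rho\,b
\end{equation}
in the sense of distributions. The integral curves of $\tau=n^\perp$ are its
\emph{leaves}. A \emph{magnetic geodesic} is a solution of
\begin{equation}\label{mag}
y'=\tau,\qquad \al'=e^\vp b-\vp_n,
\end{equation}
that is, a curve of geodesic curvature $b$ for the metric $g$. By
\eqref{decay}, the right-hand side of the second equation and its
$\al$-derivative are $O(|y|^{-1-\la})$, and its $y$-gradient is
$O(|y|^{-2-\la})$.

The following observation provides compactness.
\begin{quote}
$(*)$ If a continuous unit field $n$ has an orthogonal curve through every
point, and the curvatures of these curves are locally bounded, then $n$ is
locally H\"older continuous with exponent $1/2$. The constants depend only on
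the curvature bounds.
\end{quote}
Indeed, two such curves can only meet tangentially. If their tangent lines at
nearby points $y,\tilde y$ made an angle larger than $C|y-\tilde y|^{1/2}$,
they would cross transversally. By continuity of $n$, the resulting bound for
the tangent lines also holds for $n$.

\begin{lemma}[Properties of calibrations]\label{prop}\hfill
\begin{enumerate}
\item[\textup{(i)}] Every leaf is a magnetic geodesic which tends to infinity
in both directions. If $\sigma$ is its $g$-arclength, then
\begin{equation}\label{stab}
\int\bigl(K+b^2+cb_n\bigr)\chi^2\,d\sigma
\le\int\Bigl(\frac{d\chi}{d\sigma}\Bigr)^2d\sigma,
\qquad\chi\in C_0^\infty(\R).
\end{equation}
\item[\textup{(ii)}] The set of calibrations is compact for locally uniform
convergence.
\item[\textup{(iii)}] Every calibration has a limit $\theta(n)$ as
$|y|\to\infty$. The convergence is uniform over all calibrations.
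\item[\textup{(iv)}] A calibration is determined by $\theta(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a smooth one-form $\omega$ with
$d\omega=\rho b\,dy_1\wedge dy_2$. By \eqref{cal}, the continuous form
$e^\vp\tau\cdot dy-\omega$ is closed, so it is the differential of a $C^1$
function $U$. For any curve, $\int(e^\vp d\ell-\omega)$ is at least the
increment of $U$, and equality holds for leaves. Every arc of a leaf thus
minimizes this integral among curves with the same endpoints. It is therefore
smooth and solves the Euler--Lagrange equation, which is \eqref{mag}.
Inequality \eqref{stab} says that the second variation is nonnegative.

By uniqueness for \eqref{mag}, exactly one leaf passes through each point. The
leaves are then the orbits of a planar flow without rest points. By the
Poincar\'e--Bendixson theory, such orbits have no limit points.

(ii) This follows from (i), $(*)$, and the Arzel\`a--Ascoli theorem.

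(iii) We first show that the oscillation of $n$ on $\p B_r$ tends to zero,
uniformly in $n$. Take calibrations $n_j$ and radii $r_j\to\infty$. The leaves
of $n_j(r_j\,\cdot)$ have curvature $O(r_j^{-\la}|y|^{-1-\la})$. By $(*)$, a
subsequence converges on $\R^2\setminus\{0\}$ to a continuous field $m$. It has
degree zero on $\p B_1$, and it is constant along the line through $y$
orthogonal to $m(y)$ as long as that line avoids the origin.

The open set $V=\{y\colon m(y)\cdot y\ne0\}$ is not empty, since
$\pm y^\perp/|y|$ has degree one. Through each point of $V$ passes a full line
on which $m$ is constant. These lines cannot cross, so $m=\pm e$ on $V$ for a
fixed vector $e$. Then $V$ is both open and closed in each half-plane
$\{\pm y\cdot e>0\}$, so it contains one of them. Say $m=e$ there. By
continuity, $m=e$ on both halves of the line $y\cdot e=0$. This excludes
$m=\pm y^\perp/|y|$ on the other half-plane, which must then lie in $V$ too.
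Hence $m\equiv e$, and the oscillation tends to zero.

For large $r$, there is consequently a point of $\p B_r$ at which $\tau$ is
close to the outer normal. By \eqref{mag}, the leaf issued from it satisfies
$|y(s)|\ge r+s/2$ and turns by at most $Cr^{-\la}$. It meets every larger
circle. So the oscillation of $n$ on $\{|y|\ge r\}$ also tends to zero
uniformly.

(iv) Let $\theta(n)=\theta(\tilde n)=\theta$. Take any leaf of $n$ and follow
it forward to a point where $r=y\cdot\theta^\perp$ is large. Let
$(y(s),\al(s))$ and $(\tilde y(s),\tilde\al(s))$, $s\ge0$, be the leaves of $n$
and $\tilde n$ issued from this point. Both satisfy
$y\cdot\theta^\perp\ge r+s/2$, and their angles have the same limit. Put
$d=\sup|\al-\tilde\al|$, so that $|y(s)-\tilde y(s)|\le sd$. Integrating
\eqref{mag} from infinity, we find
\[
d\le Cd\int_0^\infty\bigl(s(r+s)^{-2-\la}+(r+s)^{-1-\la}\bigr)ds
\le Cr^{-\la}d.
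\]
Hence $d=0$. The entire leaf of $n$ is then a leaf of $\tilde n$, and
$n=\tilde n$.
\end{proof}

\begin{lemma}[Existence of calibrations]\label{exist}
For every unit vector $\theta$, there is a calibration $n$ with
$\theta(n)=\theta$.
\end{lemma}

\begin{proof}
Let $x_j$ be the point given by Lemma~\ref{small} for $R=j$. On each compact
set, $\zeta_{x_j}$ is uniformly bounded for large $j$ and tends to zero in
$L^1$. By \eqref{div} and $(*)$, a subsequence of $n_{x_j}$ converges locally
uniformly to a calibration $n$. We have to identify $\theta(n)$.

Fix a large $r$. For $j\ge r$, let $T_j\le2|x_j|$ be the first time at which
$\Om_j=\Om(T_j,x_j)$ contains $B_r$. The boundary $\Gamma_j$ of $\Om_j$ lies in
$\{|y|\ge r\}$ and touches $\p B_r$ at a point $y_j$.

Lemma~\ref{ext}(i) has two consequences for large $j$. First,
$\Om_j\subseteq B_{10|x_j|}$. Second, for fixed $\kappa<1$, the set
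$\Om(\kappa|x_j|,x_j)$ lies between two discs with center $x_j$ and radii
$(\kappa\pm o(1))|x_j|$. This set misses $B_r$, so $T_j>\kappa|x_j|$. Since
$\kappa<1$ is arbitrary,
\begin{equation}\label{disc}
\Om_j\supseteq\bigl\{y\colon|y-x_j|\le(1-o(1))|x_j|\bigr\}.
\end{equation}

Orient $\Gamma_j$ counterclockwise. Its curvature is $-\dv n_{x_j}$, which is
at least $-C|y|^{-1-\la}$ because $\zeta_{x_j}>0$. Let $N$ be the integral of
the negative part of the curvature. The total absolute curvature is $2\pi+2N$,
so $\Gamma_j$ splits into at most $8+2N$ arcs which turn by at most $1$. Each
arc is a graph of bounded slope. It has length at most $C|x_j|$, and
$\int|y|^{-1-\la}d\ell\le Cr^{-\la}$ on it. Thus $N\le Cr^{-\la}(8+2N)$. For
large $r$, we get $N\le Cr^{-\la}$, and $\Gamma_j$ has length
$\ell_j\le C|x_j|$.

Parametrize $\Gamma_j$ by arclength starting from $y_j$. Let $\vartheta(s)$ be
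the angle through which the tangent has turned, so that $\vartheta(0)=0$ and
$\vartheta(\ell_j)=2\pi$. The height $h(s)=n_{x_j}(y_j)\cdot(y(s)-y_j)$
satisfies $h'=\sin\vartheta$ and $h(0)=h(\ell_j)=0$. Until $\vartheta$ first
reaches $\pi$, we have $\vartheta\in[-N,\pi]$ and $h'\ge-N$. Afterwards,
$\vartheta\in[\pi-N,2\pi+N]$ and $h'\le N$. Hence $h\ge-N\ell_j$, and so
\[
n_{x_j}(y_j)\cdot(y-y_j)\ge-Cr^{-\la}|x_j|,\qquad y\in\Om_j.
\]
Combining this with \eqref{disc}, we get
$n_{x_j}(y_j)\cdot x_j/|x_j|\ge1-Cr^{-\la}-o(1)$. In the limit, there is a
point $y\in\p B_r$ with $n(y)\cdot\theta\ge1-Cr^{-\la}$. Letting $r\to\infty$
gives $\theta(n)=\theta$.
\end{proof}

Lemmas~\ref{prop} and~\ref{exist} allow us to finish the argument.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that $T_*=\infty$. By Lemmas~\ref{prop} and~\ref{exist},
$n\mapsto\theta(n)$ is a continuous bijection from the compact set of
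calibrations onto $\Sp$. Its inverse $\theta\mapsto n^\theta$ is continuous as
well. The degree of the circle map $\theta\mapsto n^\theta(y)$ does not depend
on $y$, and it equals one by Lemma~\ref{prop}(iii). This map is therefore onto
for every $y$. It follows that \emph{every} magnetic geodesic is a leaf of a
calibration. So every magnetic geodesic tends to infinity in both directions
and satisfies \eqref{stab}.

Let $\Psi_\sigma$ be the flow of \eqref{mag} on $\R^2\times\Sp$, parametrized
by $g$-arclength. It preserves the Liouville measure $d\nu=\rho\,dy\,d\al$.
For $\chi\in C_0^\infty(\R^2)$, set
\[
\mathcal F(y,\al)=c^2(\tau\cdot\na\chi)^2-(K+b^2+cb_n)\chi^2.
\]
By \eqref{stab}, $\int_\R\mathcal F\circ\Psi_\sigma\,d\sigma\ge0$ everywhere.
Choose a continuous function $h\ge0$ with compact support which equals $1$ on
the support of $\mathcal F$. The function $H=\int_\R h\circ\Psi_\sigma\,d\sigma$
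is finite, invariant, and positive where $h>0$. By Fubini's theorem and the
invariance of $\nu$,
\[
\int\mathcal F\,d\nu=\int_{\{h>0\}}\frac hH
\Bigl(\int_\R\mathcal F\circ\Psi_\sigma\,d\sigma\Bigr)d\nu\ge0.
\]
We carry out the integration in $\al$, which removes the term $b_n$, and use
$K\rho=-\Delta\vp$. The result is
\begin{equation}\label{hopf}
\int\rho\,b^2\chi^2\,dy+2\int\chi\,\na\chi\cdot\na\vp\,dy
\le\frac12\int|\na\chi|^2\,dy.
\end{equation}

In two dimensions there are cutoff functions $0\le\chi_r\le1$ with $\chi_r=1$
on $B_r$ and $\|\na\chi_r\|_{L^2}\to0$. By \eqref{decay}, $\vp$ is bounded and
$b,\na\vp\in L^2$. Inserting $\chi=e^\vp\chi_r$ into \eqref{hopf} and letting
$r\to\infty$, we obtain
\[
\int\rho^2b^2\,dy+\frac32\int\rho\,|\na\vp|^2\,dy\le0.
\]
Hence $b=0$ and $\vp$ is constant at $t=0$. By \eqref{decay}, this means that
$(\rho_0,\rho_1)\equiv0$, contrary to the hypothesis.
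\end{proof}

\end{document}
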